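# Instance-Optimal Distribution Estimation under the Infinity Norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately a given discrete distribution can be estimated under the $\ell_\infty$ norm when all estimators are allowed. A tuning-free estimator has at most twice the error of an oracle that knows the distribution up to relabeling, plus a remainder governed by the number of distinct probability levels rather than the number of symbols. The factor 2, the remainder, and the extra observations that the estimator uses are all necessary. We give a closed form for the oracle's error, which shows where maximum likelihood can be improved. We then attain the local minimax risk up to universal constants, with no remainder, and the gain over maximum likelihood can be polynomial in the alphabet size. Finally, we apply the method to high-dimensional means and obtain a dimension-free oracle inequality.

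## 1 Introduction

Suppose that we wish to estimate all the probabilities of an unknown discrete distribution $p$ at once, from $n$ independent draws. For the maximum likelihood estimator (MLE) $\hat p$, Kontorovich and Painsky (2025) proved that, with probability at least $1-\delta-81/n$,

$$\|\hat p-p\|_\infty\lesssim\sqrt{\frac{V^*+v^*\log(1/\delta)}{n}}+\frac{\log(n/\delta)}{n}.\tag{1}$$

Here $v(x)=x(1-x)$, $v^*=\max_i v(p_i)$ and $V^*=\sup_i v(p^\downarrow_i)\log(i+1)$, where $p^\downarrow$ is $p$ in non-increasing order. Their original target was the bound available for a single probability,

$$\|\hat p-p\|_\infty\overset{?}{\lesssim}\sqrt{\frac{v^*\log(1/\delta)}{n}}+\frac{\log(1/\delta)}{n}.\tag{2}$$

They showed that the MLE asymptotically pays $\sqrt{V^*/n}$ at every $p$, and conjectured that every estimator does.

The underlying question is what accuracy is achievable at a given $p$. A constant estimator is perfect at one distribution, so the question needs a benchmark. The standard one is the error $\mathrm{opt}(p)$ of an oracle that knows the probabilities but not which symbol carries which. No estimator that treats the symbols symmetrically can beat it. Estimators that compete with this oracle are known for the Kullback–Leibler and $\ell_1$ losses, but to our knowledge not for $\ell_\infty$. The difficulty is that the whole gap between (1) and (2) is logarithmic, so a guarantee with a spare logarithm says nothing.

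**Our contributions.** We construct an estimator $\tilde p$ that uses $n+m$ observations and satisfies, for every $p$, with probability at least $1-2\delta$,

$$\|\tilde p-p\|_\infty\le 2\,\mathrm{opt}_{n,\delta}(p)+5\sqrt{\frac{W+v^*\log(2/\delta)}{m}}+\frac{3\log(2/\delta)}{m}.$$

The functional $W$ is $V^*$ computed with one symbol from each probability level (Theorem 2). The competitive ratio 2 is the best possible, and so is the order of the remainder, including its dependence on $m$ (Theorem 3). Theorem 4 evaluates the oracle's error. Theorem 5 gives local minimax optimality at each individual distribution. In particular, the conjectured lower bound fails even for a symmetric estimator that obeys (1) everywhere, and we identify the rate that replaces it. Theorem 6 extends the method to mean vectors, including those with dependent coordinates.

## 2 Definitions and Problem Statement

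The alphabet $\mathcal X$ is either $[k]=\{1,\dots,k\}$ or $\mathbb N$. An estimator is a possibly randomized map from samples to $\mathbb R^{\mathcal X}$. For a family $\mathcal Q$ of distributions, the minimax radius is

$$R_{n,\delta}(\mathcal Q)=\inf\Big\{r\ge0:\ \text{some estimator } T \text{ has }\ \mathbb P_q\big(\|T(X^n)-q\|_\infty>r\big)\le\delta\ \text{ for all } q\in\mathcal Q\Big\}.$$

The oracle's error is

$$\mathrm{opt}_{n,\delta}(p)=R_{n,\delta}\big(\{p\circ\pi:\ \pi\text{ a permutation of }\mathcal X\}\big).$$

Both quantities are non-increasing in $n$. We seek a single estimator that comes as close as possible to $\mathrm{opt}_{n,\delta}(p)$ for all $p$.

We write $e_i$ for the point mass at $i$. Unless they are quantified explicitly, $c$ and $C$ denote positive absolute constants that may change between occurrences.

## 3 Related Work

The closest work is that of Kontorovich and Painsky (2025) and its sequel by Cohen, Kontorovich and Livshitz (2026). The sequel gives an empirical version of (1), two-sided estimates for the MLE, and a lower bound of order $\sqrt{V/n}$ for the worst distribution with $V^*\le V$. These papers draw on local Glivenko–Cantelli theory (Cohen and Kontorovich, 2023; Blanchard and Voráček, 2024; Blanchard, Cohen and Kontorovich, 2024). In that setting, Cohen, Kontorovich and Weiss (2025) showed that the empirical mean is nearly minimax over classes defined by similar functionals. They also observed that constant mean sequences can be learned by other means. All of these lower bounds concern either the empirical estimator or the worst member of a large class.

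The permutation oracle goes back to Robbins (1951). Orlitsky and Suresh (2015) and Han, Niles-Weed, Shen and Wu (2025) compete with it under the Kullback–Leibler loss, and Valiant and Valiant (2016) under $\ell_1$. Hao and Orlitsky (2020) bound the Kullback–Leibler regret, up to logarithms, by the number of distinct counts divided by $n$. This is the nearest precedent for our dependence on levels. Instance-optimality over neighborhoods, including neighborhoods formed by deletion, appears in private estimation (Dick et al., 2023; Feldman et al., 2024).

Our estimator combines two familiar devices: held-out estimation (Jelinek and Mercer, 1985) and isotonic calibration (Zadrozny and Elkan, 2002). Related sample splitting is used in empirical Bayes under squared loss (Brown, Greenshtein and Ritov, 2013; Ignatiadis and Sun, 2024). Isotonic regression is known to adapt to piecewise constant signals (Chatterjee, Guntuboyina and Sen, 2015) and to contract the sup norm (Yang and Barber, 2019). Our proofs also use the exchange argument of ranking theory (Bahadur and Goodman, 1952; Eaton, 1967) and a martingale argument of Wellner (1978).

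## 4 Main Results

Split the sample into parts of sizes $n$ and $m$. The estimator $\tilde p$ is computed in three steps.

1. Rank the symbols by their counts in the first part, breaking ties with independent uniform marks. Write $i\succeq l$ if $i$ is ranked no lower than $l$.
2. Let $J=\mathcal X$ if the alphabet is finite. Otherwise let $J$ be the set of symbols seen in the first part.
3. Let $y$ be the vector of frequencies in the second part. On $J$, let $\tilde p$ be the least squares fit to $y$ that is non-increasing along the ranking. Outside $J$, set $\tilde p_i=0$.

This takes one sort and one pass of the pool-adjacent-violators algorithm. On $[k]$ the output is a distribution. On $\mathbb N$, any missing mass can be spread over the unseen symbols at an arbitrarily small cost.

The quality of the ranking is measured by its largest inversion,

$$I_n=\sup\{p_l-p_i:\ i\succeq l\}\ \ge 0.$$

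Our first result is that this quantity determines the oracle's error.

**Proposition 1.** *Let $Q$ be the smallest $r$ with $\mathbb P(I_n>r)\le\delta$. Then $Q/2\le \mathrm{opt}_{n,\delta}(p)\le Q$.*

**Notation.** Two symbols belong to the same *level at resolution $m$* if they have the same value of $\lfloor\sqrt{mp_i}\rfloor$. Let $K_m$ be the number of nonempty levels, and let $w_1>\dots>w_{K_m}$ be their largest probabilities. Put

$$W_m=\max_{j\le K_m}v(w_j)\log(j+1),\qquad A_{m,\gamma}(p)=5\sqrt{\frac{W_m+v^*\log(2/\gamma)}{m}}+\frac{3\log(2/\gamma)}{m}.$$

We check in Section 8.1 that

$$v^*\log2\le W_m\le\min\{V^*,\ v^*\log(K_m+1)\},\qquad K_m\le2+\sqrt{2mv^*}.\tag{3}$$

**Theorem 2.** *Let $p$ be any distribution, let $n,m\ge1$, and let $\delta,\gamma\in(0,1)$. Conditionally on the ranking, with probability at least $1-\gamma$,*

$$\|\tilde p-p\|_\infty\le I_n+A_{m,\gamma}(p).\tag{4}$$

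*Consequently, with probability at least $1-\delta-\gamma$,*

$$\|\tilde p-p\|_\infty\le2\,\mathrm{opt}_{n,\delta}(p)+A_{m,\gamma}(p).\tag{5}$$

The estimator depends on neither $\delta$ nor $\gamma$. Take $m=n$. Since $I_n\le2\|\hat p-p\|_\infty$ and $W_n\le V^*$, it obeys (1) up to constants. It also attains (2) whenever the oracle does and the number of levels is bounded. The remainder has no $\log(n)/n$ term, so that term can arise only from uncertainty about the labels.

**Remark 4.1.** Integrating (4) over $\gamma$ and applying Jensen's inequality gives $\mathbb E\|\tilde p-p\|_\infty\le\mathbb EI_n+A_{m,1/e}(p)$. If $p$ is uniform on $k$ symbols of $\mathbb N$, then $\mathbb EI_n\le e^{-n/k}$. With $m=n$ we obtain

$$\limsup_{n\to\infty}\sqrt n\;\mathbb E\|\tilde p-p\|_\infty\le C/\sqrt k,$$

whereas $\sqrt{V^*}\asymp\sqrt{\log(k)/k}$. This refutes the conjecture without favoring any particular distribution.

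**Optimality.** The next theorem shows that neither term of (5) can be improved.

**Theorem 3.**

*(i) Let $0\le a<2$ and $C\ge1$. For all large $k$, all $n\ge k\log k$, and every estimator $T$ that uses at most $Cn$ observations, there is a distribution $p$ on $[k]$ such that, for every $\delta$,*

$$\mathbb P\big(\|T-p\|_\infty>a\,\mathrm{opt}_{n,\delta}(p)+CA_{n,1/2}(p)\big)\ge1/3.$$

*(ii) Let $\varepsilon\in(0,1]$ and $\delta\in(0,1)$. There is a $k$ such that the following holds for all large $n$, with $m=\lceil\varepsilon n\rceil$. For every estimator $T$ that uses at most $n+m$ observations, there is a distribution $p$ on $[k]$ with $\mathrm{opt}_{n,\delta}(p)=0$ and*

$$\mathbb P\Big(\|T-p\|_\infty\ge c\max\big\{A_{m,1/2}(p),\ \varepsilon^{-1/2}A_{n,1/2}(p)\big\}\Big)\ge1/3.$$

By part (i), the optimal competitive ratio for a remainder of this order is exactly 2. By part (ii), the cost of using only $\varepsilon n$ extra observations is a factor $\varepsilon^{-1/2}$ in the remainder, whether or not the sample is split. Letting $\varepsilon\to0$ shows that with no extra observations, no bound of the form $C(\mathrm{opt}_{n,\delta}+A_{n,1/2})$ is possible.

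**A closed form.** Consider the levels at resolution $n$, and let $M_j$ be the number of symbols in level $j$. Put $h_j=\sqrt{w_j\log(M_j)/n}$ if $w_j\ge1/n$, and $h_j=0$ otherwise. This is the scale of the largest fluctuation caused by the size of level $j$. Define

$$\Gamma_n(p)=\max\big\{|w_j-w_l|:\ j,l\le K_n,\ |w_j-w_l|\le h_j\big\}.$$

**Theorem 4.** *Let $\delta\le1/4$ and $A'=A_{n,\delta}(p)+\log(n)/n$. Then*

$$\mathrm{opt}_{32n,\delta}(p)\le\Gamma_n(p)+CA',\qquad \Gamma_n(p)\le4\,\mathrm{opt}_{\lfloor n/9\rfloor,\delta}(p)+4A'.$$

*Moreover, with $h=\max_jh_j$,*

$$\max\{W_n,\ nh^2/8\}\le V^*\le W_n+nh^2+\log(n+1)/n.$$

Thus the MLE pays the full fluctuation $h_j$ of every level. The oracle pays only the distance to the farthest level that this fluctuation can reach.

**Instance-optimality.** We now remove the remainder by comparing with local minimax risks. Let $\mathcal X=\mathbb N$. An ordinary ball around $p$ is too coarse a neighborhood, because it contains distributions that are much harder than $p$ even for the oracle. We instead let $\mathcal N(p)$ consist of all relabelings of distributions $q$ with

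$$|(q_i-q_l)-(p_i-p_l)|\le\tfrac12|p_i-p_l|\qquad\text{for all }i,l.\tag{6}$$

An estimator designed for $\mathcal N(p)$ knows the pattern of ties exactly, and knows every gap to within 50%.

The larger family $\mathcal N^-(p)$ also allows deletions. We first erase any set of atoms of $p$ and move their total mass $\eta$ to an extra blank symbol, which is not counted in the loss. We then take all relabelings of distributions that satisfy (6) relative to the resulting vector and give the blank a mass in $[\eta/2,3\eta/2]$.

**Theorem 5.** *Let $e^{-n}\le\delta\le1/16$ and $L=\log(1/\delta)$.*

*(i) If $nv^*\ge L$, then $A_{n,\delta}(p)\le CR_{n,\delta}(\mathcal N^-(p))$. Hence, for $m=n$, with probability at least $1-2\delta$,*

$$\|\tilde p-p\|_\infty\le C\,R_{n,\delta}(\mathcal N^-(p)).$$

*(ii) There is an estimator $\bar p$, depending on $\delta$ and using $Cn$ observations, such that for every $p$, with probability at least $1-\delta-K_n\delta^2$,*

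$$\|\bar p-p\|_\infty\le C\,R_{n,\delta}(\mathcal N(p)).$$

*(iii) For every $C\ge1$ there is an $n$ such that no estimator using at most $Cn$ observations has error at most $CR_{n,1/16}(\mathcal N(p))$ with probability $3/4$ for all $p$.*

The probability in (ii) is at least $1-2\delta$ whenever $K_n\le1/\delta$. By (3), this covers every distribution once $\delta\le1/(2+\sqrt n)$. Part (iii) shows that some such restriction is needed unless the neighborhood is enlarged, as it is in (i).

If $nv^*<L$, then (3) gives $A_{n,\delta}\le CL/n$. Theorems 2, 4 and 5(i) therefore identify the rate that replaces (1):

$$\Gamma_n(p)+\sqrt{\frac{W_n+v^*\log(1/\delta)}{n}}.\tag{7}$$

Our estimator attains (7) at $p$, and no estimator improves on it throughout $\mathcal N^-(p)$. Both statements hold up to constant factors in the error, the sample size and the failure probability, and up to an additive $\log(n/\delta)/n$.

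**Open problem.** We do not know whether a single estimator can satisfy Theorem 5(ii) for all $\delta$ simultaneously.

## 5 Examples

In this section $\delta$ is fixed, $m=n$, and $k$ is large.

*The uniform distribution on $[k]$.* Here $I_n=0$ and there is one level, so $\tilde p$ attains (2). For $n\ge k\log k$ its error is $O(1/\sqrt{kn})$, against order $\sqrt{\log(k)/(kn)}$ for the MLE. For $n=k$ its error is $O(1/n)$, against order $\log n/(n\log\log n)$ (Raab and Steger, 1998).

*Two steps.* Give half of $k$ symbols probability $1/(2k)$ and the other half $3/(2k)$, and let $n\ge Ck\log k$. Then $\mathrm{opt}_{n,\delta}=0$, and the proof of Theorem 5(ii) bounds the error of $\bar p$ by $O(1/(k\sqrt n))$. The MLE is worse by a factor of order $\sqrt{k\log k}$.

*A ramp.* Let $p_i\propto k+i$ for $i\le k$. If $n\asymp k\log^2k$, there are order $\log k$ levels, and $\Gamma_n\asymp\sqrt{\log(k)/(kn)}$ dominates $A'$. The MLE then has the optimal rate because the labels are hard to identify. If $n=k^4$, the labels are easy, but every symbol has its own level and $W_n=V^*$. The MLE again has the rate (7), now because there are many values to estimate.

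## 6 Application to High-Dimensional Means

Let the observations be independent copies of a random vector in $[0,1]^d$ with mean $\theta$. Rank the coordinates by their averages over the first $n$ observations, and define $I_n$ as before. Let $\tilde\theta$ be the isotonic fit to the averages over the next $m$ observations.

**Theorem 6.** *Under arbitrary dependence between the coordinates, with probability at least $1-\gamma$,*

$$\|\tilde\theta-\theta\|_\infty\le I_n+C\sqrt{\frac{\log\big(2m\log(3d)/\gamma\big)}{m}}.$$

*For independent coordinates, the factor $\log(3d)$ can be deleted. For independent Bernoulli coordinates, with the oracle defined in that model, we have with probability at least $1-\delta-\gamma$*

$$\|\tilde\theta-\theta\|_\infty\le2\,\mathrm{opt}_{n,\delta}(\theta)+C\sqrt{\frac{\log(2m/\gamma)}{m}}.$$

The last remainder vanishes uniformly in both $d$ and $\theta$. By contrast, at $\theta=(1/2,\dots,1/2)$ the oracle's error is zero, while the empirical mean has error of order $\min\{1,\sqrt{\log(d)/n}\}$. The first inequality says that, under any dependence, estimating the means costs little more than ordering them.

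## 7 Discussion and Conclusions

Estimation under the infinity norm has two separate costs: matching probabilities to symbols, and estimating one value per level. The MLE pays in addition for fluctuations among symbols of equal probability, and isotonic regression on a held-out sample removes that cost.

Our bounds concern accuracy and are not computable confidence radii. This is unavoidable. The proof of Theorem 3(i) shows that the uniform distribution cannot be told apart from a mixture of alternatives at distance of order $\sqrt{\log(k)/(kn)}$. A radius that is valid for all $p$ must therefore be of that order at the uniform distribution, even though the actual error of $\tilde p$ is smaller. We have not optimized the constants in Theorem 5.

## 8 Proofs

### 8.1 Auxiliary Results

If two different symbols have probabilities $x\ge x'$, then $v(x)-v(x')=(x-x')(1-x-x')\ge0$. Hence $v^*=v(w_1)$ and $v(w_j)\le v(p_j^\downarrow)$, which gives the bounds on $W_m$ in (3). Apart from one most likely symbol, every symbol has probability at most $\min\{w_1,1-w_1\}\le2v^*$. This gives the bound on $K_m$.

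Let $\underline w_j$ be the infimum of the probabilities in level $j$, so that $v(\underline w_j)\le v(w_j)$. Two probabilities $x'<x$ in one level satisfy $x-x'\le2\sqrt{x'/m}+1/m$. Therefore

$$w_j-\underline w_j\le\Delta_m:=\sqrt{8v^*/m}+1/m.$$

Put $\beta_m(w,L)=\sqrt{2v(w)L/m}+L/(3m)$. We use Bernstein's inequality in its Chernoff form (Boucheron, Lugosi and Massart, 2013, Theorem 2.10). If $mY\sim\mathrm{Bin}(m,w)$, then for either sign,

$$\inf_{\lambda>0}\mathbb E\exp\big(\lambda[\pm(Y-w)-\beta_m(w,L)]\big)\le e^{-L}.\tag{8}$$

With $L_j=\log(2(j+1)^2/\gamma)$, we have

$$\sum_j2e^{-L_j}\le\tfrac23\gamma,\qquad \Delta_m+\beta_m(w_j,L_j)\le A_{m,\gamma}\quad(j\le K_m).\tag{9}$$

To verify the second inequality, write $\Lambda=\log(2/\gamma)$ and $U=W_m+v^*\Lambda\ge2v^*\log2$. Then $2v(w_j)L_j\le4U$, and (3) gives $L_j\le\Lambda+2\log3+\frac23\sqrt{2mv^*}$. The left side is thus at most

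$$2\sqrt{U/m}+3.15\sqrt{v^*/m}+(1.74+\Lambda/3)/m\le5\sqrt{U/m}+3\Lambda/m.$$

Now condition on the ranking, and number the symbols of $J$ as $1,2,\dots$ from the top. Define the envelopes

$$p_i^+=\max_{l\in J,\ l\ge i}p_l,\qquad p_i^-=\min_{l\le i}p_l.$$

Both are non-increasing in $i$, both are probabilities of symbols, and both lie within $I_n$ of $p_i$. The following lemma shows that controlling all the symbols on one side of a threshold costs only one binomial tail.

**Lemma 7.** *Fix $w\in[0,1]$ and $L>0$. Each of the following holds with conditional probability at least $1-e^{-L}$:*

*(a) $\tilde p_i\le w+\beta_m(w,L)$ for all $i\in J$ with $p_i^+\le w$;*

*(b) $\tilde p_i\ge w-\beta_m(w,L)$ for all $i\in J$ with $p_i^-\ge w$.*

*Proof.* Let $\bar y_{a:b}$ be the average of $y_a,\dots,y_b$. The isotonic fit satisfies (Robertson, Wright and Dykstra, 1988, Section 1.4)

$$\tilde p_i=\min_{a\le i}\max_{b\ge i}\bar y_{a:b}=\max_{b\ge i}\min_{a\le i}\bar y_{a:b}.$$

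This settles the case $w=0$, so assume $w>0$.

Let $F$ be the empirical distribution function of $m$ independent uniform variables on $[0,1]$. For $t'<t$, given the values of $F$ on $[t,1]$, the count $mF(t')$ is $\mathrm{Bin}(mF(t),t'/t)$. Hence $H(t)=wF(t)/t$ is a martingale as $t$ decreases from $1$ to $w$, with terminal value $F(w)$. Apply Doob's inequality to $e^{\pm\lambda H}$ and use (8). On any fixed finite subset of $[w,1]$, each of the events $\max H>w+\beta_m(w,L)$ and $\min H<w-\beta_m(w,L)$ has probability at most $e^{-L}$.

For (a), let $a$ be the first index with $p_a^+\le w$. Every $i$ in question has $i\ge a$, so $\tilde p_i\le\max_{b\ge a}\bar y_{a:b}$. Generate the second sample from the uniform variables, giving the symbols $a,a+1,\dots$ consecutive intervals starting at $0$. The first $s$ of these symbols have total mass at most $t=\min\{sw,1\}$. Their average frequency is therefore at most $F(t)/s\le H(t)$.

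For (b), let $b$ be the last index with $p_b^-\ge w$. Every $i$ in question has $\tilde p_i\ge\min_{a\le b}\bar y_{a:b}$. This time assign the intervals in the order $b,b-1,\dots,1$. The first $s$ of these symbols have total mass at least $sw$, so $sw\le1$ and their average frequency is at least $F(sw)/s=H(sw)$. ∎

Most of our lower bounds use the following standard testing argument.

**Lemma 8.** *Let $\delta\le1/4$ and $M\ge1$, and let $q^0,\dots,q^M$ have pairwise $\ell_\infty$ distances at least $g$. If $n\chi^2(q^a\|q^0)\le\log M+\frac12\log(1/\delta)$ for all $a\ge1$, then $R_{n,\delta}(\{q^0,\dots,q^M\})\ge g/2$.*

*Proof.* Otherwise there are disjoint events $E_a$ with $\mathbb P_{q^a}(E_a)\ge1-\delta$. Some $a\ge1$ then has $\mathbb P_{q^0}(E_a)\le\delta/M$. By the Cauchy–Schwarz inequality,

$$(1-\delta)^2\le\frac\delta M\big(1+\chi^2(q^a\|q^0)\big)^n\le\sqrt\delta,$$

which is false for $\delta\le1/4$. ∎

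We also use the identity $\chi^2\big((1-s)p+se_i\,\|\,p\big)=s^2(1-p_i)/p_i$.

### 8.2 A Proof for Proposition 1

*The lower bound.* Fix an estimator $T$, a radius $r$, and a finite set $S\subset\mathcal X$. Draw a uniformly random permutation $\pi$ of $S$, put $\theta=p\circ\pi$, and sample from $\theta$. Condition on the sample, the marks, and the randomness of $T$. If $c_i$ are the counts, the posterior weight of $\pi$ is proportional to $\prod_{i\in S}\theta_i^{c_i}$. For $t\in\mathbb R^S$, let $G(t)$ be the posterior probability that $\|t-\theta\|_S:=\max_{i\in S}|t_i-\theta_i|\le r$.

Suppose that $i\succeq l$ but $t_i<t_l$, and let $t'$ be $t$ with these two entries exchanged. We claim that $G(t')\ge G(t)$. Pair the permutations that differ by the transposition of $i$ and $l$. In each pair, let $\theta$ be a member with $\theta_i\ge\theta_l$, and let $\theta'$ be the other. Since $c_i\ge c_l$, the weight of $\theta$ is at least that of $\theta'$. Matching two pairs of numbers in the same order minimizes the larger discrepancy, so

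$$\|t'-\theta\|_S=\|t-\theta'\|_S\le\|t-\theta\|_S=\|t'-\theta'\|_S.$$

Each pair therefore contributes at least as much to $G(t')$ as to $G(t)$, which proves the claim.

Finitely many such exchanges turn the restriction of $T$ to $S$ into a vector $t$ that is non-increasing along the ranking, with $G(t)\ge G(T)$. For this vector, $\|t-\theta\|_S\le r$ implies $\theta_l-\theta_i\le2r$ whenever $i\succeq l$ in $S$. Let $I_n^S$ be the largest inversion within $S$, and note that its law does not depend on $\pi$. Taking expectations gives

$$\max_\pi\mathbb P_{p\circ\pi}\big(\|T-p\circ\pi\|_\infty>r\big)\ge\mathbb P_p(I_n^S>2r).$$

As $S$ increases to $\mathcal X$, the right side increases to $\mathbb P(I_n>2r)$. Hence $Q\le2\,\mathrm{opt}_{n,\delta}(p)$.

*The upper bound.* Let the oracle assign $p_s^\downarrow$ to the symbol $i\in J$ of rank $s$, and zero outside $J$. One of the $s$ most likely symbols is ranked no higher than $i$, so $p_s^\downarrow\le p_i+I_n$. One of the $s$ highest ranked symbols has probability at most $p_s^\downarrow$, so $p_i\le p_s^\downarrow+I_n$.

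If $i\notin J$, then almost surely infinitely many unseen symbols outrank $i$, and their probabilities tend to zero. Thus

$$p_i\le I_n\qquad(i\notin J).\tag{10}$$

The oracle's error is therefore at most $I_n$, under every relabeling. ∎

### 8.3 A Proof for Theorem 2

For each level $j$ at resolution $m$, apply Lemma 7(a) at $w_j$ and Lemma 7(b) at $\underline w_j$, both with $L=L_j$. By (9), all the conclusions hold with conditional probability at least $1-\gamma$.

Let $i\in J$, and let $j$ be the level of the probability $p_i^+$. Then

$$\tilde p_i\le w_j+\beta_m(w_j,L_j)\le p_i^++\Delta_m+\beta_m(w_j,L_j)\le p_i+I_n+A_{m,\gamma}.$$

If instead $j$ is the level of $p_i^-$, then

$$\tilde p_i\ge\underline w_j-\beta_m(\underline w_j,L_j)\ge p_i^--\Delta_m-\beta_m(w_j,L_j)\ge p_i-I_n-A_{m,\gamma}.$$

Symbols outside $J$ are covered by (10). This proves (4), and Proposition 1 gives (5). ∎

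### 8.4 A Proof for Theorem 3

*Part (i).* Let $u$ be uniform on $[k]$. Put $s=\sqrt{\log(k)/(2Ckn)}\le1/k$ and $q^i=(1-s)u+se_i$. Without any data, the oracle can output half the sum of the largest and smallest probabilities in every coordinate. Hence $\mathrm{opt}_{n,\delta}(u)=0$ and $\mathrm{opt}_{n,\delta}(q^i)\le s/2$.

All these distributions have at most two levels and $v^*\le2/k$. Their values of $A_{n,1/2}$ are thus bounded by some $A_0=O(1/\sqrt{kn})$, and $A_0=o(s)$ as $k\to\infty$.

Let $N\le Cn$ be the sample size, and let $\bar Q$ be the average of the laws $(q^i)^{\otimes N}$. Since $\sum_xq^i_xq^l_x/u_x=1-s^2+ks^2\mathbf 1\{i=l\}$,

$$1+\chi^2(\bar Q\|u^{\otimes N})=\frac1k\big(1+(k-1)s^2\big)^N+\frac{k-1}k(1-s^2)^N\le1+k^{-1/2}.$$

If $\mathbb P_u(\|T-u\|_\infty>CA_0)\ge1/3$, take $p=u$. Otherwise the event $\|T-u\|_\infty\le CA_0$ has probability at least $2/3-k^{-1/4}\ge1/3$ under $\bar Q$, and hence under some $q^i$. On that event, for large $k$,

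$$\|T-q^i\|_\infty\ge s(1-1/k)-CA_0>as/2+CA_0.$$

*Part (ii).* Choose $b>0$ with $2e^{-b^2/8}\le\delta/2$. For a large integer $G$, put

$$M=\lceil G^{1/(2\varepsilon)}\rceil,\qquad k=GM,\qquad t=\sqrt{2\log M}+b.$$

Divide $[k]$ into $G$ groups of size $M$. Let $\theta\in\mathbb R^k$ have sum zero and be constant on each group, with consecutive group values $D$ apart. Set $\theta^i=\theta+t(e_i-u)$ and, for large $n$,

$$q^0=u+\theta/\sqrt{kn},\qquad q^i=u+\theta^i/\sqrt{kn}.$$

We first show that the oracle is exact at each $q^i$. By the central limit theorem, the normalized counts $(c_l-n/k)/\sqrt{n/k}$ converge jointly to $\theta^i_l+Z_l-\bar Z$. Here the $Z_l$ are independent standard normal variables, and their average $\bar Z$ does not affect the ranking. For $D$ large enough, the groups appear in the correct order in this limit with probability at least $1-\delta/4$. Symbol $i$ fails to lead its own group with probability at most

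$$Me^{-(\sqrt{2\log M}+b/2)^2/2}+e^{-b^2/8}\le\delta/2.$$

Thus $\mathbb P_{q^i}(I_n=0)\ge1-\delta$ for large $n$, and Proposition 1 gives $\mathrm{opt}_{n,\delta}(q^i)=0$.

Next consider the log-likelihood ratio of $q^i$ to $q^0$ for $n+m$ observations. By Taylor expansion, its mean and variance under $q^i$ converge to $\tau^2/2$ and $\tau^2$, where $\tau^2=(1+\varepsilon)t^2(1-1/k)$. Chebyshev's inequality then gives, uniformly over events $E$,

$$\mathbb P_{q^i}(E)\le e^{\tau^2/2+2\tau}\,\mathbb P_{q^0}(E)+1/4+o(1).$$

For $G$ large enough,

$$\tau^2/2+2\tau\le\log M+\tfrac12\log G+O_{\varepsilon,\delta}\big(\sqrt{\log G}\big)\le\log(k/4).$$

The $k$ events $E_i=\{\|T-q^i\|_\infty<t/(2\sqrt{kn})\}$ are disjoint, so one of them has $\mathbb P_{q^0}(E_i)\le1/k$. For this $i$ we get $\mathbb P_{q^i}(E_i)\le1/2+o(1)$. With probability at least $1/3$, the error at $q^i$ is therefore at least $\frac12\sqrt{\log(G)/(\varepsilon kn)}$.

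Finally, $q^i$ has at most $G+1$ levels. For large $n$, both $A_{m,1/2}(q^i)$ and $\varepsilon^{-1/2}A_{n,1/2}(q^i)$ are thus at most $C\sqrt{\log(G)/(\varepsilon kn)}$. ∎

### 8.5 A Proof for Theorem 4

All levels in this proof are at resolution $n$. Note that $M_j\le n$ whenever $w_j\ge1/n$.

*The first inequality.* Let $\hat p$ be the MLE from $N=32n$ observations, and define $L_j$ with $\gamma=\delta$. Apply (8) with $L=\log M_j+L_j$ to every symbol in every level with $w_j\ge1/n$. By (9), with probability at least $1-2\delta/3$, each symbol $i$ in such a level $j$ satisfies

$$|\hat p_i-p_i|\le h_j/4+CA'.\tag{11}$$

The probability that some symbol with $p_i<1/n$ appears at least $t$ times is at most

$$\sum_{i:\,p_i<1/n}\frac{(Np_i)^t}{t!}\le \frac{N\,32^{t-1}}{t!}.$$

This is at most $\delta/3$ for $t=\lceil C\log(n/\delta)\rceil$. Hence (11) holds for all symbols with probability at least $1-\delta$.

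On this event, an inverted pair from levels $j$ and $l$ satisfies $|w_j-w_l|\le\frac12\max\{h_j,h_l\}+CA'$. If $|w_j-w_l|\le\max\{h_j,h_l\}$, this difference is at most $\Gamma_n$. Otherwise it is at most $2CA'$. Since each level has width at most $\Delta_n\le A'$, we obtain $I_N\le\Gamma_n+CA'$, and Proposition 1 applies.

*The second inequality.* We may assume that $\Gamma_n=|w_j-w_l|\le h_j$ and $\Gamma_n>4A'$. Then $h_j^2\le w_j\log(n)/n\le w_jh_j/4$, so $h_j\le w_j/4$. Also $\Delta_n\le\Gamma_n/2$. It follows that $w_l$ and all probabilities $p_i$ in level $j$ are at least $w_j/2$, and that

$$\Gamma_n/2\le|p_i-w_l|\le3h_j/2.$$

Fix a symbol of probability $w_l$. For each $i$ in level $j$, let $q^i$ be the relabeling of $p$ that exchanges $i$ with this symbol. These $M_j$ distributions and $p$ have pairwise distances at least $\Gamma_n/2$, and

$$\chi^2(q^i\|p)=(p_i-w_l)^2\Big(\frac1{p_i}+\frac1{w_l}\Big)\le\frac{9\log M_j}{n}.$$

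Lemma 8 gives $\mathrm{opt}_{\lfloor n/9\rfloor,\delta}(p)\ge\Gamma_n/4$.

*The comparison with $V^*$.* If $h_j>0$, the last symbol of level $j$ in sorted order has rank at least $M_j\ge2$ and probability in $[w_j/4,1/2]$. Hence $V^*\ge nh_j^2/8$.

Conversely, let $p_i^\downarrow\ge1/n$ lie in level $j$. Some level $l\le j$ has $M_l\ge i/j$, so $i+1\le(j+1)M_l$ and $v(p_i^\downarrow)\log(i+1)\le W_n+nh_l^2$. If $x=p_i^\downarrow\in(0,1/n)$, then $v(x)\log(i+1)\le x\log(1+1/x)\le\log(n+1)/n$. ∎

### 8.6 A Proof for Theorem 5

#### 8.6.1 Part (i)

Write $R=R_{n,\delta}(\mathcal N^-(p))$, so that $R\ge\mathrm{opt}_{n,\delta}(p)$. By Theorem 2 and the assumption $nv^*\ge L$, it suffices to bound $\sqrt{v^*L/n}$ and $\sqrt{W_n/n}$ by $CR$.

Erase everything except a most likely symbol $i$, and call the result $p'$. Put $t=\frac12\sqrt{v^*L/n}\le v^*/2$ and $s=t/(1-p_i)$. Since $t\le p_i/2$ and $s\le1/2$, the distribution $q=(1-s)p'+se_i$ belongs to $\mathcal N^-(p)$. Moreover $n\chi^2(q\|p')=nt^2/v^*=L/4$. Lemma 8 with $M=1$ gives $R\ge t/2$.

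Next write $W_n=v(w_j)\kappa$, where $\kappa=\log(j+1)$. If $j$ is below an absolute constant, the previous bound suffices. We may therefore assume that $j$ is large. By (3),

$$nw_j\ge\frac{nv^*\log2}{\kappa}\ge\frac{(j-2)^2\log2}{2\kappa}\ge4\kappa.$$

Put $s=\frac12\sqrt{w_j\kappa/n}\ge\frac12\sqrt{W_n/n}$, so that $w_j\ge4s$.

Let $b=\lceil\sqrt\kappa\rceil+1$. Keep a most likely symbol from each of the levels $2,2+b,2+2b,\dots$ up to $j$, erase all other symbols, and again call the result $p'$. The number of kept symbols is $M\ge(j-1)/b\ge(j+1)^{1/4}$. Their probabilities lie in $[w_j,1/2]$, and their square roots differ by at least $(b-1)/\sqrt n$. Each kept probability therefore differs from every other one, and from zero, by at least $4s$.

For a kept symbol $i$, let $q^i=(1-s)p'+se_i$. This changes a gap $g$ by at most $s|g|$, plus $s$ if the gap involves $i$. Since $s\le1/4$, condition (6) holds and $q^i\in\mathcal N^-(p)$. These distributions and $p'$ have pairwise distances at least $s/2$, and

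$$n\chi^2(q^i\|p')\le ns^2/w_j=\kappa/4\le\log M.$$

Lemma 8 gives $R\ge s/4$. ∎

#### 8.6.2 Part (ii)

Write $R=R_{n,\delta}(\mathcal N(p))$ and $r=2\,\mathrm{opt}_{n,\delta}(p)\le2R$. Put

$$d(x,x')=|\sqrt x-\sqrt{x'}|,\qquad\rho=\sqrt{L/(8n)},$$

so that $\rho^2\le1/8$. Let $N=D^2n$, $L'=2L+\log(4D)$ and $\tau=\sqrt{L'/N}$. Here $D$ is an absolute integer constant, chosen so large that $3\tau\le\rho/20$. Since $K_N\le DK_n$, we have $4K_Ne^{-L'}\le K_n\delta^2$.

*The estimator.* Compute $\tilde p$ from two samples of size $N$, and let $y(S)$ be the frequency of a set $S$ in the second one. Write $[z]=1$ if $z\ge1-\rho^2$, and $[z]=z$ otherwise. Set

$$S_i=\{l:\ d(\tilde p_l,\tilde p_i)\le\rho/2\},\qquad x_i=[y(S_i)]/|S_i|,$$

with $x_i=0$ if $S_i$ is infinite. Let $\bar p_i$ be the point nearest to $x_i$ in the interval $\{x\ge0:\ d(x,\tilde p_i)\le\rho/2\}$.

*Step 1: nearby values confuse the oracle.* Let $\mathcal V=\{0\}\cup\{p_i:i\in\mathbb N\}$. We claim that

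$$x,x'\in\mathcal V,\quad d(x,x')\le\rho\quad\Longrightarrow\quad|x-x'|\le r.\tag{12}$$

Exchange two symbols with probabilities $x$ and $x'$. The Hellinger affinity between the two laws of $X^n$ is

$$(1-d(x,x')^2)^n\ge e^{-L/7}>2\sqrt\delta.$$

A test with both errors at most $\delta$ would force the affinity to be at most $2\sqrt\delta$, by the Cauchy–Schwarz inequality. Hence $\mathrm{opt}_{n,\delta}(p)\ge|x-x'|/2$. The case $x'=0$ follows by letting $x'$ run through probabilities that tend to zero.

*Step 2: a preliminary bound.* By Proposition 1, $I_N\le r$ with probability at least $1-\delta$. Apply Lemma 7 with $L'$ at both ends of every level at resolution $N$. Each such level has $d$-diameter at most $N^{-1/2}\le\tau$. With $\beta=\beta_N(w,L')\le\tau\sqrt{2w}+\tau^2/3$, we also have $\sqrt{w+\beta}\le\sqrt w+\tau$ and $\sqrt{(w-\beta)_+}\ge\sqrt w-2\tau$. Outside a further event of probability $2K_Ne^{-L'}$, every symbol thus satisfies

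$$\sqrt{p_i^-}-\rho/20\le\sqrt{\tilde p_i}\le\sqrt{p_i^+}+\rho/20,\qquad p_i^\pm\in\mathcal V,\qquad|p_i^\pm-p_i|\le r.\tag{13}$$

For $i\notin J$ we have set $p_i^\pm=0$ and used (10). We assume (13) from now on.

Call $i$ *isolated* if $r\le\rho(\sqrt{p_i}+\rho)/1600$. If $i$ is not isolated, then (13) and $d(\bar p_i,\tilde p_i)\le\rho/2$ give

$$|\bar p_i-p_i|\le r+2\rho\sqrt{p_i+r}+\rho^2\le2r+2\rho(\sqrt{p_i}+\rho)\le Cr.$$

*Step 3: isolated symbols are grouped correctly.* Let $i$ be isolated. Any $x\ge0$ with $|x-p_i|\le2r$ has $d(x,p_i)\le\rho/20$. Indeed, $d(x,p_i)\le2r/\sqrt{p_i}$ suffices when $\sqrt{p_i}\ge\rho$, and $d(x,p_i)\le\sqrt{2r}$ suffices otherwise. Together with (12), this shows that each $x\in\mathcal V$ is of one of two kinds:

- *near*, meaning $|x-p_i|\le r$ and $d(x,p_i)\le\rho/20$;
- *far*, meaning $|x-p_i|>2r$ and $d(x,p_i)>\rho$.

Two elements of $\mathcal V$ within $r$ of each other are either both near, or both far and on the same side of $p_i$. By (13), $d(\tilde p_l,p_i)\le\rho/10$ if $p_l$ is near, and $d(\tilde p_l,p_i)\ge19\rho/20$ if $p_l$ is far. Hence $S_i$ equals the deterministic set $S=\{l:p_l\text{ is near}\}$. Also $p_i$ lies in the interval defining $\bar p_i$, so $|\bar p_i-p_i|\le|x_i-p_i|$.

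If $S$ is infinite, then $0$ is near, and $|x_i-p_i|=p_i\le r$. Suppose that $S$ is finite, and put $P=p(S)$. Then $P\ge p_i\ge\rho^2$, since otherwise all sufficiently small probabilities would be near.

Isolated symbols in the same level at resolution $N$ have the same set $S$, so there are at most $K_N$ such sets. By (8), outside an event of probability $2K_Ne^{-L'}$, they all satisfy

$$|y(S)-P|\le\tfrac12\rho\sqrt{v(P)}+\rho^2/4.$$

Put $t=\frac14\min\{\rho\sqrt{v(P)},\,v(P)\}$. If $1-P\le\rho^2/4$, then $[y(S)]=1$, and $|[y(S)]-P|\le2v(P)=8t$. Otherwise $v(P)\ge\rho^2/8$, and

$$|[y(S)]-P|\le\tfrac54\rho^2+\tfrac12\rho\sqrt{v(P)}\le48t.$$

Since $P/|S|$ is within $r$ of $p_i$, in both cases

$$|\bar p_i-p_i|\le r+48t/|S|.$$

*Step 4: a matching lower bound.* It remains to show that $t/|S|\le2R$, and we may assume $P<1$. Define a distribution $q$ by multiplying $p$ by $1+t/P$ on $S$ and by $1-t/(1-P)$ outside $S$. Both factors lie in $[3/4,5/4]$, so (6) holds for pairs inside $S$ and for pairs outside $S$. Every symbol satisfies $|q_l-p_l|\le\frac14\rho\sqrt{p_l}$. For $l\in S$ and $l'\notin S$, Step 3 gives

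$$|p_l-p_{l'}|\ge\tfrac{19}{20}\rho\big(\sqrt{p_l}+\sqrt{p_{l'}}\big),$$

so (6) holds for these pairs too. Thus $q\in\mathcal N(p)$. Finally, $\|q-p\|_\infty\ge t/|S|$ and $n\chi^2(q\|p)=nt^2/v(P)\le L/2$. Lemma 8 gives $R\ge t/(2|S|)$.

The total failure probability is at most $\delta+4K_Ne^{-L'}\le\delta+K_n\delta^2$. ∎

#### 8.6.3 Part (iii)

Let $G\to\infty$, and put $M=\lceil\log G\rceil$, $k=GM$ and $n=k^4$. Let $p$ be supported on $G$ groups of $M$ symbols, with probabilities proportional to $G+g$ in group $g$. These probabilities lie in $[1/(2k),2/k]$, and different groups are at least $1/(2k^2)$ apart.

Put $s=\sqrt{\log(k)/(2Ckn)}$ and $q^i=(1-s)p+se_i$ for $i$ in the support. Then $Cn\chi^2(q^i\|p)\le\log k$. By Lemma 8, no estimator using at most $Cn$ observations achieves a radius below $s/4$ with probability $3/4$ at all of $p,q^1,\dots,q^k$.

It suffices to show that $R_{n,1/16}(\mathcal N(q'))=o(s)$ for each $q'$ in this list. After relabeling, any $q\in\mathcal N(q')$ has the same ties and order as $q'$. Its gaps are at least half as large, and its probabilities are at most $4/k$. By (8), the following hold with probability tending to one, uniformly in $q$.

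- All $k$ frequencies deviate by $O(\sqrt{\log(k)/(kn)})=o(k^{-2})$.
- If there is a raised symbol, the $M$ frequencies in its group deviate by $O(\sqrt{\log(M)/(kn)})=o(s)$.
- In each of the $G$ classes of $M$ or $M-1$ tied symbols, the average frequency deviates by $O(\sqrt{\log(G)/(Mkn)})=O(1/\sqrt{kn})$.

By the first two facts, an estimator that knows the class sizes recovers the tied classes from the ranking. Let it average the frequencies within each class. By Chebyshev's inequality, the raised symbol has error $O(1/\sqrt{kn})$ with probability at least $31/32$. Hence $R_{n,1/16}(\mathcal N(q'))=O(1/\sqrt{kn})=o(s)$. ∎

### 8.7 A Proof for Theorem 6

Condition on the ranking, and let $y$ be the vector of averages over the second sample. Put $g=\lceil\sqrt m\rceil$, and use the thresholds $0,1/g,\dots,1$. As in Lemma 7, each threshold determines at most one left endpoint $a$ and one right endpoint $b$. Let $Z$ be the largest value of $|\bar y_{a:b}-\mathbb E\bar y_{a:b}|$ over all intervals that have one of these at most $2(g+1)$ endpoints. Rounding the envelopes outward to the nearest thresholds and using the max–min formula gives

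$$\|\tilde\theta-\theta\|_\infty\le I_n+1/g+Z.$$

For numbers in $[0,1]$, the averages of the first $s$ and the first $s'$ differ by at most $1/g$ when $s\le s'\le(1+1/g)s$. At a cost of $2/g$, we may therefore restrict to the lengths $\lceil(1+1/g)^j\rceil\le d$, $j\ge0$. There are at most $1+2g\log d$ of these. Each $\bar y_{a:b}$ is an average of $m$ independent variables in $[0,1]$. Hoeffding's inequality and a union bound now give the first claim.

Suppose next that the coordinates are independent. Fix an endpoint, and let $S_s$ be the sum of the first $s$ centered averages $y_l-\theta_l$, counted from that endpoint. By Hoeffding's lemma, $\exp(\pm4mxS_s-2mx^2s)$ is a supermartingale in $s$ for every $x>0$. The maximal inequality for nonnegative supermartingales gives

$$\mathbb P\big(|S_s|\ge sx\text{ for some }s\ge1\big)\le2e^{-2mx^2}.$$

A union bound over the endpoints proves the second claim.

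Finally, the lower bound in Proposition 1 used only the symmetry of the model and one property of the likelihood: it does not decrease when the larger of two parameters is moved to the coordinate with the larger count. The Bernoulli likelihood $\prod_i\theta_i^{c_i}(1-\theta_i)^{n-c_i}$ has this property. Hence $I_n\le2\,\mathrm{opt}_{n,\delta}(\theta)$ with probability at least $1-\delta$, which proves the last claim. ∎
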